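\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\der}{Der}
\DeclareMathOperator{\enm}{End}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\hmm}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\syz}{syz}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\tr}{Tr}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\kos}{\mathsf{K}}
\newcommand{\cc}{\mathbf{C}}

\begin{document}

\title[Connections detect regularity]{Connections on maximal
Cohen-Macaulay modules detect regularity in dimension at least three}
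\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a complete local Cohen-Macaulay algebra over an
algebraically closed field of characteristic $0$. We ask when every
maximal Cohen-Macaulay (MCM) $A$-module carries a connection. Many
singularities of dimension $d \le 2$ have this property, among them the
simple curves and the quotient and simple elliptic surfaces.

We answer the question in dimension $d \ge 3$ for all normal algebras,
and more generally for all reduced algebras that are Gorenstein in
codimension one: Every MCM module admits a connection if and only if
$A$ is regular. The connections are not required to be integrable, and
the singularity need not be isolated, graded or of finite CM
representation type. The proof gives an explicit list of MCM modules,
one of which has no connection whenever $A$ is singular.
\end{abstract}

\maketitle

\section*{Introduction}

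We work over an algebraically closed field $k$ of characteristic $0$. A
\emph{connection} on a module $M$ over a commutative $k$-algebra $A$ is
an $A$-linear map
    \[ \nabla: \der_k(A) \to \enm_k(M) \]
that obeys the Leibniz rule $\nabla_D(am) = D(a)m + a\nabla_D(m)$. It
is \emph{integrable} if it respects Lie brackets. Over a regular local
ring, maximal Cohen-Macaulay (MCM) modules are free and therefore have
connections. Our subject is the converse: Over which Cohen-Macaulay
(CM) singularities do all MCM modules have connections?

In low dimensions there are many such singularities. All MCM modules
have integrable connections over simple curve singularities, see
Eriksen \cite{er06}, and over quotient surface singularities, by an
observation of Christophersen recorded in Eriksen, Gustavsen
\cite{er-gu08}. The same holds over simple elliptic singularities and
their quotients, see Kahn \cite{ka88} and Gustavsen, Ile
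\cite{gu-il10}. For surfaces over $\cc$, this says that representations
of the local fundamental group account for all MCM modules, as in the
McKay correspondence; see Gustavsen, Ile \cite{gu-il08}. Surfaces with
MCM modules that have no integrable connection were found by Dan,
Romano-Vel\'azquez \cite{da-ro22}, see also N\'emethi,
Romano-Vel\'azquez \cite{ne-ro23}.

In dimension $d \ge 3$, the closest earlier work is Eriksen, Gustavsen
\cite{er-gu07, er-gu08}. They proved that over a simple singularity,
and over the threefold scroll of type $(2,1)$, the free modules are the
only MCM modules with connections. Their proofs go through the finite
lists of indecomposable MCM modules. Their conclusion does not extend
to all singularities, since modules of covariants over quotient
singularities have connections in every dimension. We show that,
nevertheless, the low-dimensional phenomenon has no counterpart:

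\begin{ithm} \label{t:intro}
Let $A$ be a complete local CM $k$-algebra with residue field $k$ and
of dimension $d \ge 3$. Assume that $A$ is normal, or more generally
that $A$ is reduced and Gorenstein in codimension one. Then every MCM
$A$-module admits a connection if and only if $A$ is regular.
\end{ithm}

The theorem also holds for algebraic and analytic local rings. It rules
out a McKay correspondence for the full category of MCM modules in
higher dimensions, even when infinite fundamental groups and
non-unitary representations are allowed:

\begin{ithm} \label{t:intro-top}
Let $(V,0)$ be a normal CM complex analytic germ of dimension
$d \ge 3$. Assume that the restriction of each MCM module to the smooth
locus of $V$ is the vector bundle associated with a local system. Then
$(V,0)$ is smooth.
\end{ithm}

The proof uses no classification of modules. The difficulty is that the
coefficients of a connection are differential forms that may have poles
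on a blow-up of the singular point. We deal with this by playing two
kinds of MCM modules against each other. The first kind consists of
syzygies of normalized curves through the singular point. In section
\ref{s:curves}, we show that connections on these modules force all
closed regular $(d-1)$-forms to vanish to high order. The second is a
single module $X$, built from the residue field. In section
\ref{s:mcm}, we show that if $A$ is singular, a connection on $X$
produces closed regular forms that do not vanish to that order. Theorem
\ref{t:main} records the resulting explicit alternative.

Two standard ideas enter the argument. Differentiating a null-homotopy
belongs to the calculus of Atiyah classes, see Ang\'eniol,
Lejeune-Jalabert \cite{an-lj89}, and $X$ is modelled on the
approximations of Auslander, Buchweitz \cite{au-bu89}. The assumption
that $A$ is singular is used once, through a theorem of Martsinkovsky
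\cite{ma96}. We do not determine which individual MCM modules have
connections over a given singularity.

\section{Basic definitions}
\label{s:basic}

In sections \ref{s:basic}--\ref{s:mcm}, $(A,\m)$ denotes a complete
local CM $k$-algebra with residue field $k$ and of dimension $d \ge 3$,
which is reduced and Gorenstein in codimension one. We write
$M^\vee = \hmm_A(M,A)$, and $\syz^i(M)$ for the $i$-th syzygy in a
minimal free resolution of $M$, with $\syz^0(M) = M$.

Since $k$ is infinite, there is a system of parameters
$x = (x_1, \dots, x_d)$ such that $\m$ is integral over the ideal
$(x)$. We call such a system a \emph{reduction}, and fix one. Let
$P = k[[x_1, \dots, x_d]]$, with maximal ideal $\m_P$ and field of
fractions $Q$. All MCM $A$-modules, including $A$, are free of finite
rank over $P$. The total quotient ring $K = A \otimes_P Q$ is a finite
product of finite field extensions of $Q$. We write $\tr: K \to Q$ for
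the trace, and
    \[ C = \{ h \in K : \tr(hA) \subseteq P \} \cong \hmm_P(A,P) \]
for the complementary module. It is a canonical module of $A$.

The derivations $\partial_i = \partial/\partial x_i$ of $P$ extend
uniquely to $K$, and they commute with the trace. Every $k$-derivation
$D$ of $A$ is $\m$-adically continuous, so
$D = \sum D(x_i) \partial_i$. Since $A$ is finite over $P$, it follows
that $\der_k(A) \otimes_A K = \bigoplus K \partial_i$. By a
\emph{$p$-form}, we mean an element of the $p$-th exterior power of the
dual module $\bigoplus K \, \dd x_i$. We write $\dd$ for the exterior
derivative, put $\dd x = \dd x_1 \wedge \dots \wedge \dd x_d$, and
extend the trace to forms coefficientwise.

We say that a $p$-form $\beta$ is \emph{regular} if
    \[ \beta \wedge \dd a_1 \wedge \dots \wedge \dd a_{d-p} \in
    C \, \dd x \quad \text{for all } a_1, \dots, a_{d-p} \in A. \]
These are the regular differential forms of Barlet \cite{ba78} and
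Kunz, Waldi \cite{ku-wa88}. Clearly, if $\beta$ is regular, then so are
$a\beta$ and $\beta \wedge \dd a$ for $a \in A$. The next lemma is
classical.

\begin{lem} \label{l:regular}
The forms $a_0 \, \dd a_1 \wedge \dots \wedge \dd a_p$ with $a_i \in A$
are regular. If $\beta$ is regular, then $\dd \beta$ is regular.
\end{lem}
\begin{proof}
For the first part, it is enough to show that
$\tr(a_0 \det(\partial_i a_j)) \in P_\q$ for all
$a_0, \dots, a_d \in A$ and every height one prime $\q = (\pi)$ of $P$.
In characteristic $0$, the module $\bigoplus P_\q \partial_i$ has a
basis $D_1, \dots, D_d$ with $D_1(\pi) = 1$ and $D_i(\pi) = 0$ for
$i \ge 2$. Let $O$ be a discrete valuation ring lying over $P_\q$ in a
factor of $K$. Since the ramification is tame,
$\pi D_1, D_2, \dots, D_d$ preserve $O$ and its maximal ideal.
Moreover, $\pi D_1$ induces zero on the residue field of $O$, since it
does so on that of $P_\q$. Hence $\pi a_0 \det(D_i a_j)$ lies in the
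maximal ideal of every such $O$, and its trace lies in $\pi P_\q$.

For the second part, let $\beta$ be a regular $p$-form with $p < d$,
and let $\xi = a_0 \, \dd a_1 \wedge \dots \wedge \dd a_{d-p-1}$.
Wedging with each $\dd x_i$, we see that $\tr(\beta \wedge \xi)$ has
coefficients in $P$. Therefore
$\tr(\dd \beta \wedge \xi) = \dd \tr(\beta \wedge \xi) \pm
\tr(\beta \wedge \dd \xi)$ lies in $P \, \dd x$.
\end{proof}

To any $(d-1)$-form $\beta$, we associate the derivation
$\delta = \sum \delta_i \partial_i$ of $K$ defined by
\begin{equation} \label{e:delta}
    \beta \wedge \dd a = \delta(a) \, \dd x.
\end{equation}
Then $\beta \wedge \alpha = \alpha(\delta) \, \dd x$ for all $1$-forms
$\alpha$. The form $\beta$ is regular if and only if
$\delta(A) \subseteq C$, and it is closed if and only if
$\sum \partial_i \delta_i = 0$.

Let $\nabla$ be a connection on an MCM module $M$. It extends to
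operators $\nabla_\delta$ on $M \otimes_A K$ for all
$\delta \in \bigoplus K \partial_i$. For $m \in M$ and
$\phi \in M^\vee$, we write $\phi(\nabla m)$ for the $1$-form
$\delta \mapsto \phi(\nabla_\delta m)$.

\begin{lem} \label{l:coeff}
If $\delta$ is associated with a regular $(d-1)$-form, then
$\phi(\nabla_\delta m) \in C$. In particular, the $1$-form
$\phi(\nabla m)$ is regular.
\end{lem}
\begin{proof}
Let $\q$ be a height one prime of $P$. The semilocal ring $A_\q$ is
Gorenstein, so $C_\q = u A_\q$ for a unit $u$ of $K$. Choose
$s \in P \setminus \q$ with $s u^{-1} C \subseteq A$. Then
$s u^{-1} \delta \in \der_k(A)$, and hence
$\phi(\nabla_\delta m) \in C_\q$. Since $C$ is free over $P$, it is the
intersection of the modules $C_\q$. This proves the first part. The
second follows by taking
$\beta = \dd a_1 \wedge \dots \wedge \dd a_{d-1}$.
\end{proof}

\section{Orders and general lines}
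\label{s:lines}

We put $\tau = x_1$ and $u_i = x_i/x_1$ for $2 \le i \le d$. The
substitution $x_i = \tau u_i$ embeds $Q$ in the algebraically closed
field
    \[ \Pi = \bigcup_{n \ge 1}
    \overline{k(u_2, \dots, u_d)}((\tau^{1/n})) \]
of Puiseux series. Let $v$ be the $\tau$-adic valuation of $\Pi$. Its
restriction to $P$ is the $\m_P$-adic order. We define the \emph{order}
of an element $h \in K$ to be
    \[ \ord(h) = \min_\sigma \, v(\sigma h), \]
where $\sigma$ runs through the $Q$-algebra homomorphisms $K \to \Pi$.
This is the minimum over all extensions of the $\m_P$-adic valuation to
the factors of $K$. In particular, it depends on the subring $P$ but
not on the coordinates in $P$.

\begin{lem} \label{l:order}
The order has the following properties:
\begin{enumerate}
\item If $a \in \m$, then $\ord(a) \ge 1$.
\item If $h \in C$ and $\ord(h) > 1$, then $\tr(h) \in \m_P^2$.
\item We have $\ord(\partial_i h) \ge \ord(h) - 1$ for $2 \le i \le d$.
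\item Let $E = \sum x_i \partial_i$. If $\ord(h) > -d$, then
$\ord(E(h) + d \cdot h) = \ord(h)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds since $\m$ is integral over $(x)$, and part (2) since
$\tr(h) = \sum_\sigma \sigma h$ lies in $P$. Derivations extend
uniquely from $Q$ to $K$, so $E$ and $\partial_i$ for $i \ge 2$ act
termwise on the series $\sigma h$, as $\tau \, \partial/\partial \tau$
and $\tau^{-1} \partial/\partial u_i$ respectively. This gives (3). It
also shows that $E + d$ multiplies the leading term of a non-zero
series $\sigma h$ by $v(\sigma h) + d$, which gives (4).
\end{proof}

Let $B$ be the integral closure of $P[u_2, \dots, u_d]$ in $K$. It is a
finite product of normal excellent domains, it is finite over
$P[u_2, \dots, u_d]$, and it contains $A$. Since $\m$ is integral over
$(x)$, we have
\begin{equation} \label{e:principal}
    \m B = \tau B.
\end{equation}
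For a point $c = (c_2, \dots, c_d) \in k^{d-1}$, we put
    \[ f_i = x_i - c_i x_1, \qquad w_i = u_i - c_i = f_i/\tau \qquad
    (2 \le i \le d). \]
The sequence $f = (f_2, \dots, f_d)$ defines a line in $\spec(P)$, with
ring $P/(f) = k[[\tau]]$. Let $S = P \setminus (f)P$, and put
    \[ L = S^{-1}A/(f), \qquad N_c = B/(w). \]
We write $\kos(f;A)$ and $\kos(w;B)$ for the Koszul complexes on $f$
and $w$.

\begin{lem} \label{l:lines}
For all $c$ in a dense open subset of $k^{d-1}$, we have:
\begin{enumerate}
\item $S^{-1}A$ is \'etale over $S^{-1}P$.
\item $N_c$ is a finite product of discrete valuation rings, finite and
torsion free over $k[[\tau]]$, and $N_c[\tau^{-1}] = L$. Thus $N_c$ is
the normalization of the reduced curve $A/(f)$.
\item $\kos(w;B)$ is a resolution of $N_c$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds as soon as the initial form of the discriminant of $A$
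over $P$ does not vanish at $(1,c)$. In this case $S^{-1}A$ is normal,
so $S^{-1}A = S^{-1}B$.

Let $Y_1, \dots, Y_n$ be the reduced irreducible components of
$\{ \tau = 0 \} \subseteq \spec(B)$. Each of them is finite and
dominant over the affine space $\spec k[u_2, \dots, u_d]$, and $B$ is
regular at their generic points. For general $c$, each point $p$ over
$c$ therefore lies on exactly one $Y_j$, the ring $B_p$ is regular, and
$Y_j$ is \'etale over the affine space at $p$. If $t$ is a local
equation of $Y_j$, then $t, w_2, \dots, w_d$ is a regular system of
parameters of $B_p$, and $\tau$ is a unit times a positive power of
$t$.

The ring $N_c$ is finite over $P[u_2, \dots, u_d]/(w) = k[[\tau]]$, so
it is the product of the discrete valuation rings $B_p/(w)$. Moreover,
$N_c[\tau^{-1}] = S^{-1}B/(w) = L$, and $A/(f)$ embeds in $L$ since it
is free over $k[[\tau]]$. This proves (2). Part (3) holds since $w$ is
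a regular sequence at each maximal ideal of $B$ that contains it.
\end{proof}

We call $c$ \emph{admissible} if it lies in the open set constructed in
this proof. In that case, $\partial_1, \dots, \partial_d$ is a basis of
$S^{-1}\der_k(A)$, and $S^{-1}C = S^{-1}A$. We write $\bar h$ for the
image in $L$ of an element $h \in S^{-1}A$. We normalize the valuations
on the factors of $L$ so that $\tau$ has value $1$, and write
$L_{>-1}$ for the $N_c$-module of elements that have value greater than
$-1$ in every factor.

\begin{lem} \label{l:special}
Let $h \in K$. If $h \in S^{-1}A$ and $\bar h \in L_{>-1}$ for a
Zariski dense set of admissible points $c$, then $\ord(h) > -1$.
\end{lem}
\begin{proof}
The valuations that define $\ord$ are the orders of vanishing along the
divisors $Y_j$, normalized so that $\tau$ has value $1$. Assume that
$h$ has order at most $-1$ along $Y_j$. For general $c$ and a point
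$p \in Y_j$ over $c$, no other component of the divisor of $h$ passes
through $p$. So $h$ is a unit of $B_p$ times a power of $t$, and
$\bar h$ has value at most $-1$ in the factor of $L$ that belongs to
$p$. This contradicts the density assumption.
\end{proof}

\section{Connections on syzygies of curves}
\label{s:curves}

Let $c$ be admissible, and let $(F,\partial)$ be a minimal free
resolution of the $A$-module $N = N_c$. Since $N$ has depth one, the
module
    \[ M_c(x) = \syz^{d-1}(N) = \partial(F_{d-1}) \subseteq F_{d-2} \]
is MCM. We abbreviate it to $M$. Let $\kappa: \kos(f;A) \to F$ be a
chain map that lifts the inclusion $A/(f) \subseteq N$, let $\epsilon$
be the standard generator of $\kos_{d-1}(f;A)$, and put
\begin{equation} \label{e:mu}
    \mu = \partial \kappa(\epsilon) = \kappa(\partial \epsilon) \in
    M \cap (f) F_{d-2}.
\end{equation}
The next two lemmas describe the values that homomorphisms take on
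$\mu$.

\begin{lem} \label{l:chi}
There is an $A$-linear map $\chi: M \to N$ such that $\chi(\mu) = 1$.
\end{lem}
\begin{proof}
Put $G_i = \tau^{-i} (F_i \otimes_A B) \subseteq F_i \otimes_A K$. The
matrices of $F$ have entries in $\m$, so $G$ is a complex of free
$B$-modules by (\ref{e:principal}), and it contains $F$. The
augmentation extends to a $B$-linear map $G_0 \to N$. This map vanishes
on $\partial(G_1)$, since $\tau$ is not a zero divisor on $N$. By lemma
\ref{l:lines} (3), it lifts to a $B$-linear chain map
$\nu: G \to \kos(w;B)$. We identify $\kos_{d-1}(w;B)$ with $B$. Since
$\kos_d(w;B) = 0$, the formula
    \[ \chi(\partial z) = \nu(\tau^{1-d} z) \bmod (w) \qquad
    (z \in F_{d-1}) \]
defines an $A$-linear map $\chi: M \to N$.

Since $f_i = \tau w_i$, multiplication by $\tau^i$ in degree $i$ is a
chain map from $\kos(f;A)$ to $\kos(w;B)$. It lifts
$A/(f) \subseteq N$, and so does $\nu \kappa$. The two maps are
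therefore homotopic. In the top degree, this gives
$\nu\kappa(\epsilon) \equiv \tau^{d-1}$ modulo $(f)B$. Hence
$\tau^{d-1} \chi(\mu) = \tau^{d-1}$ in $N$, and $\chi(\mu) = 1$.
\end{proof}

\begin{lem} \label{l:psi}
For every $A$-linear map $\psi: M \to C$, we have
$\overline{\psi(\mu)} \in L_{>-1}$.
\end{lem}
\begin{proof}
By (\ref{e:mu}), the element $\mu \otimes 1$ lies in
    \[ \ker( M \otimes_A L \to F_{d-2} \otimes_A L ) =
    \tor^A_{d-1}(N,L). \]
Let $b \in N$. Multiplication by $b$ lifts to an endomorphism of $F$,
which restricts to an endomorphism $\tilde b$ of $M$. For large $j$,
the element $\tau^j b$ lies in $A/(f)$. Since $\tor$ is $A$-bilinear
and $\tau$ is invertible in $L$, it follows that $\tilde b$ acts on
$\tor^A_{d-1}(N,L)$ as the scalar $b \in L$. Therefore
    \[ b \, \overline{\psi(\mu)} = \overline{\psi(\tilde b \mu)}. \]
The right hand side is the image of an element of $C$. As the trace
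commutes with base change, its trace from $L$ to $k((\tau))$ lies in
$k[[\tau]]$.

Assume that $\overline{\psi(\mu)}$ has value at most $-1$ in a factor
$L'$ of $L$. Then we can choose $b$ such that
$b \, \overline{\psi(\mu)}$ is $\tau^{-1}$ in $L'$ and zero in the
other factors. Its trace $[L':k((\tau))] \, \tau^{-1}$ is not in
$k[[\tau]]$, which is a contradiction.
\end{proof}

\begin{prop} \label{p:curve}
Assume that $M_c(x)$ admits a connection, and let $\delta$ be the
derivation associated with a regular $(d-1)$-form. Then
$\overline{\delta(f_i)} \in L_{>-1}$ for $2 \le i \le d$.
\end{prop}
\begin{proof}
Since $f_i N = 0$, there is a homotopy $H$ on $F$ with
$f_i = \partial H + H \partial$. On $M$, this reads
$f_i m = \partial H(m)$. Let $m_1, \dots, m_n \in M$ be the images of a
basis of $F_{d-1}$, and let $\phi_j: F_{d-2} \to A$ be the
corresponding components of $H$. Then
\begin{equation} \label{e:homotopy}
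    f_i \, m = \sum_j \phi_j(m) \, m_j \quad \text{for all } m \in
    M \otimes_A K.
\end{equation}
Let $\nabla$ be a connection on $M$, and put
$\psi_j(m) = \delta(\phi_j(m)) - \phi_j(\nabla_\delta m)$. By the
Leibniz rule and lemma \ref{l:coeff}, $\psi_j$ is an $A$-linear map
$M \to C$. We apply $\nabla_\delta$ to (\ref{e:homotopy}) with
$m = \mu$, and subtract (\ref{e:homotopy}) with
$m = \nabla_\delta \mu$. This gives
\begin{equation} \label{e:derived}
    \delta(f_i) \, \mu = \sum_j \psi_j(\mu) \, m_j + \sum_j
    \phi_j(\mu) \, \nabla_\delta m_j.
\end{equation}
The coefficients of $\delta$ lie in $C \subseteq S^{-1}A$, so
$\delta \in S^{-1}\der_k(A)$ and $\nabla_\delta m_j \in S^{-1}M$.
Moreover, $\phi_j(\mu) \in (f)$ by (\ref{e:mu}). Hence the map
$S^{-1}M \to L$ induced by $\chi$ annihilates the last sum in
(\ref{e:derived}), and we obtain
    \[ \overline{\delta(f_i)} = \sum_j \overline{\psi_j(\mu)} \;
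    \chi(m_j). \]
Since $\chi(m_j) \in N$, the result follows from lemma \ref{l:psi}.
\end{proof}

Lines through the origin give no information on the radial component of
$\delta$. To control this component, we also use the reduction
    \[ x' = (x_1, \; x_2 + x_1^2, \; x_3, \dots, x_d). \]
It gives the same subring $P$ and the same form $\dd x$ as $x$. The
module $C$, the order, the regular forms and the correspondence
(\ref{e:delta}) are therefore the same for $x$ and $x'$.

\begin{prop} \label{p:closed}
Assume that $M_c(x)$ admits a connection for a Zariski dense set of
admissible points $c$, and that the same holds for $M_c(x')$. If
$\beta$ is a closed regular $(d-1)$-form, with associated derivation
$\delta = \sum \delta_i \partial_i$, then $\ord(\delta_i) > -1$ for
$1 \le i \le d$.
\end{prop}
\begin{proof}
We write
    \[ \delta = bE + \sum_{i=2}^d h_i \partial_i, \quad \text{where }
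    b = \delta_1/x_1 \text{ and } h_i = \delta_i - u_i \delta_1. \]
For admissible $c$, we have $h_i \in S^{-1}A$ and
$\bar h_i = \overline{\delta(f_i)}$. By proposition \ref{p:curve} and
lemma \ref{l:special}, it follows that $\ord(h_i) > -1$ for
$2 \le i \le d$. The same argument for $x'$ shows that
    \[ \delta(x_2 + x_1^2) - (u_2 + x_1) \, \delta_1 = h_2 + x_1^2 b \]
has order greater than $-1$. Hence $\ord(b) > -3 \ge -d$.

Since $\beta$ is closed, we have
    \[ E(b) + d \cdot b = - \sum_{i=2}^d \partial_i h_i. \]
By lemma \ref{l:order}, the left hand side has the same order as $b$,
and the right hand side has order greater than $-2$. So
$\ord(b) > -2$. The result follows, since $\delta_1 = x_1 b$ and
$\delta_i = h_i + x_i b$ for $i \ge 2$.
\end{proof}

\section{Connections on MCM modules}
\label{s:mcm}

We now construct the module $X$. Let $g_1, \dots, g_n$ be generators of
$\m$ with $g_i = x_i$ for $i = 1,2,3$. Let $T = \coker(A \to A^n)$ be
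the module with generators $e_1, \dots, e_n$ and the single relation
\begin{equation} \label{e:relation}
    g_1 e_1 + \dots + g_n e_n = 0.
\end{equation}
Then $H^i_\m(T) = 0$ for $i < d-1$, and $H^{d-1}_\m(T) \cong k^s$ is
the socle of $H^d_\m(A)$.

Let $Z = \syz^{d-2}(k)$. There is an exact sequence
\begin{equation} \label{e:syzygy}
    0 \to Z \to W \to \syz^{d-3}(k) \to 0
\end{equation}
with $W$ free. We have $H^{d-2}_\m(Z) \cong k$, and $H^i_\m(Z) = 0$ for
all other $i < d$. Since $T$ has depth $d-1$, there are isomorphisms
    \[ \ext^1_A(Z,T) \cong \ext^{d-1}_A(k,T) \cong
    \hmm_A(k, H^{d-1}_\m(T)), \]
which take an extension to its connecting map in local cohomology. We
may therefore choose an extension
\begin{equation} \label{e:X}
    0 \to T \to X \to Z^s \to 0
\end{equation}
such that the connecting map $H^{d-2}_\m(Z^s) \to H^{d-1}_\m(T)$ is
bijective. The long exact sequence shows that $X$ is MCM.

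\begin{lem} \label{l:functionals}
Assume that $A$ is not regular. Then there are elements
$r_1, r_2, r_3$ and $p_1, \dots, p_q$ of $X^\vee$, and elements
$z_1, \dots, z_q \in \m$, such that:
\begin{enumerate}
\item $r_3(e_1) = -x_2$, $r_3(e_2) = x_1$, and $r_3(e_i) = 0$ for
$i \ge 3$.
\item $p_l(e_i) = 0$ for all $l$ and $i$.
\item $x_1 r_1 + x_2 r_2 + x_3 r_3 = z_1 p_1 + \dots + z_q p_q$.
\end{enumerate}
\end{lem}
\begin{proof}
We define $r_1, r_2, r_3 \in T^\vee$ by letting their values on
$(e_1,e_2,e_3)$ be
    \[ (0, -x_3, x_2), \qquad (x_3, 0, -x_1), \qquad (-x_2, x_1, 0) \]
respectively, and their values on the other generators be zero. They
respect (\ref{e:relation}), and $\sum x_j r_j = 0$ on $T$. Since
$\ext^1_A(Z,A) = \ext^{d-1}_A(k,A) = 0$, we may extend each $r_j$ to
$X$. The sum $\sum x_j r_j$ then factors through $Z^s$. Since
$\ext^1_A(\syz^{d-3}(k),A) = \ext^{d-2}_A(k,A) = 0$, the resulting map
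$Z^s \to A$ extends to a map $\rho: W^s \to A$. Let $p_l$ be the
components of $X \to Z^s \subseteq W^s$ in a basis of $W^s$, and let
$z_l$ be the values of $\rho$ on this basis. Then (1)--(3) hold.

It remains to show that $z_l \in \m$. We have
$\rho(Z^s) \subseteq (x_1,x_2,x_3)$, so by (\ref{e:syzygy}), $\rho$
induces a map
    \[ \syz^{d-3}(k)^s \to A/(x_1,x_2,x_3), \]
which is surjective if some $z_l$ is a unit. By Martsinkovsky
\cite{ma96}, a Noetherian local ring is regular if a finite direct sum
of syzygies of its residue field maps onto a non-zero module of finite
projective dimension. Since $x_1,x_2,x_3$ is a regular sequence and $A$
is not regular, no $z_l$ is a unit.
\end{proof}

\begin{prop} \label{p:X}
Assume that $A$ is not regular, and that $X$ admits a connection. Then
there is a closed regular $(d-1)$-form whose associated derivation
$\delta = \sum \delta_i \partial_i$ satisfies
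$\ord(\delta_d) \le -1$.
\end{prop}
\begin{proof}
Assume that there is no such form, and put
$\gamma = \dd x_3 \wedge \dots \wedge \dd x_d$. If $\alpha$ is a
regular $1$-form, then
$\dd \alpha \wedge \dd x_3 \wedge \dots \wedge \dd x_{d-1}$ (which
means $\dd\alpha$ when $d = 3$) is a closed regular $(d-1)$-form by
lemma \ref{l:regular}. Hence $\dd \alpha \wedge \gamma = h \, \dd x$,
with $h \in C$ and $\ord(h) > -1$. By lemma \ref{l:order} (1) and (2),
this implies that
\begin{equation} \label{e:deep}
    \tr(a \, \dd \alpha \wedge \gamma) \in \m_P^2 \, \dd x \quad
    \text{for all } a \in \m^2.
\end{equation}

Let $\nabla$ be a connection on $X$. In the notation of lemma
\ref{l:functionals}, we consider the $1$-forms
    \[ \alpha_{ij} = r_j(\nabla e_i), \qquad \theta_{il} =
    p_l(\nabla e_i). \]
They are regular by lemma \ref{l:coeff}. Applying $\nabla$ to the
relation (\ref{e:relation}), followed by $r_3$ or $p_l$, we get
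\begin{align}
    x_1 \, \dd x_2 - x_2 \, \dd x_1 + \sum_i g_i \, \alpha_{i3} & = 0,
    \label{e:one} \\
    \sum_i g_i \, \theta_{il} & = 0. \label{e:two}
\end{align}
Moreover, lemma \ref{l:functionals} (3) gives
\begin{equation} \label{e:three}
    x_3 \, \alpha_{i3} = \sum_l z_l \, \theta_{il} - x_1 \,
    \alpha_{i1} - x_2 \, \alpha_{i2}.
\end{equation}
We differentiate (\ref{e:one}) and wedge with $x_3 \gamma$ to obtain
    \[ 2 x_3 \, \dd x = - \sum_i \dd g_i \wedge x_3 \alpha_{i3} \wedge
    \gamma - \sum_i x_3 g_i \, \dd \alpha_{i3} \wedge \gamma. \]
In the first sum we substitute (\ref{e:three}), and we use that
$\sum_i \dd g_i \wedge \theta_{il} = - \sum_i g_i \, \dd \theta_{il}$
by (\ref{e:two}). With
$\eta_j = \sum_i \dd g_i \wedge \alpha_{ij} \wedge \gamma$, the result
is
    \[ 2 x_3 \, \dd x = x_1 \eta_1 + x_2 \eta_2 + \sum_{i,l} z_l g_i
    \, \dd \theta_{il} \wedge \gamma - \sum_i x_3 g_i \,
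    \dd \alpha_{i3} \wedge \gamma. \]
We now take traces. The forms $\eta_1$ and $\eta_2$ are regular, so
their traces lie in $P \, \dd x$. The elements $z_l g_i$ and $x_3 g_i$
lie in $\m^2$, so (\ref{e:deep}) applies to the two sums. Therefore
    \[ 2 \, (\dim_Q K) \, x_3 \in (x_1,x_2)P + \m_P^2. \]
This is impossible in $P = k[[x_1, \dots, x_d]]$.
\end{proof}

\begin{thm} \label{t:main}
Assume that $A$ is not regular. Then at least one of the following
statements holds:
\begin{enumerate}
\item The MCM module $X$ does not admit a connection.
\item For general $c$, the MCM module $M_c(x)$ does not admit a
connection.
\item For general $c$, the MCM module $M_c(x')$ does not admit a
connection.
\end{enumerate}
\end{thm}
\begin{proof}
If (2) and (3) fail, then the hypothesis of proposition \ref{p:closed}
holds. Its conclusion is incompatible with that of proposition
\ref{p:X}, so (1) holds.
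\end{proof}

\begin{proof}[Proof of theorem \ref{t:intro}]
If $A$ is regular, then every MCM module is free, and derivations act
on it componentwise. If $A$ is not regular, then theorem \ref{t:main}
provides an MCM module without a connection.
\end{proof}

We remark that the condition $d \ge 3$ was used in both halves of the
proof: through the inequality $-3 \ge -d$ in proposition
\ref{p:closed}, and through the three parameters and the vanishing of
$\ext$ in lemma \ref{l:functionals}. The curves and surfaces mentioned
in the introduction show that it cannot be removed.

\section{Algebraic and analytic singularities}
\label{s:cons}

The modules in theorem \ref{t:main} are defined before completion. This
allows us to pass to other local rings.

\begin{cor} \label{c:local}
Let $R$ be the local ring of a $k$-scheme of finite type at a closed
point, or the local ring of a complex analytic germ with $k = \cc$.
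Assume that $R$ is reduced, CM, Gorenstein in codimension one and of
dimension $d \ge 3$. Then every MCM $R$-module admits a connection if
and only if $R$ is regular.
\end{cor}
\begin{proof}
Only one implication needs proof. Since $R$ is excellent, its
completion $A$ satisfies the assumptions of section \ref{s:basic}. We
choose the reduction $x$ and the generators $g_i$ in $R$. The
construction (\ref{e:X}) can be carried out over $R$, and it commutes
with completion. Normalization also commutes with completion for
reduced excellent rings, so $N_c$ is the completion of the
normalization of $R/(f)$. Hence $X$, $M_c(x)$ and $M_c(x')$ are
completions of MCM $R$-modules. Since
$\der_k(A) = A \otimes_R \der_k(R)$, a connection on a finitely
generated $R$-module extends by continuity to its completion. If all
MCM $R$-modules admit connections, then $A$ is regular by theorem
\ref{t:main}, and so is $R$.
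\end{proof}

\begin{proof}[Proof of theorem \ref{t:intro-top}]
An MCM module on a normal germ is reflexive, so its sections extend
uniquely across the singular locus. The flat connection given by a
local system on the smooth locus therefore induces a connection on the
module, and corollary \ref{c:local} applies.
\end{proof}

Finally, theorem \ref{t:intro} decides a case that was left open in the
table of computations in Eriksen, Gustavsen \cite{er-gu07}. The
threefold quotient singularity of type $\frac12(1,1,1)$ has three
indecomposable MCM modules, see Auslander, Reiten \cite{au-re89}. Two
of them, the free module and the canonical module, have connections,
see \cite{er-gu08}. Connections pass to direct sums, so the third has
none.

\begin{thebibliography}{99}

\bibitem{an-lj89}
B.~Ang\'eniol and M.~Lejeune-Jalabert, \emph{Calcul diff\'erentiel et
classes caract\'eristiques en g\'eom\'etrie alg\'ebrique}, Travaux en
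Cours, vol.~38, Hermann, Paris, 1989.

\bibitem{au-bu89}
M.~Auslander and R.-O. Buchweitz, \emph{The homological theory of
maximal Cohen-Macaulay approximations}, M\'em. Soc. Math. France (N.S.)
\textbf{38} (1989), 5--37.

\bibitem{au-re89}
M.~Auslander and I.~Reiten, \emph{The Cohen-Macaulay type of
Cohen-Macaulay rings}, Adv. in Math. \textbf{73} (1989), 1--23.

\bibitem{ba78}
D.~Barlet, \emph{Le faisceau $\omega_X^\bullet$ sur un espace
analytique $X$ de dimension pure}, Fonctions de plusieurs variables
complexes III, Lecture Notes in Math., vol.~670, Springer, 1978,
pp.~187--204.

\bibitem{da-ro22}
A.~Dan and A.~Romano-Vel\'azquez, \emph{Examples of non-flat bundles of
rank one}, arXiv:2204.08080.

\bibitem{er06}
E.~Eriksen, \emph{Connections on modules over quasi-homogeneous plane
curves}, arXiv:math/0603259.

\bibitem{er-gu07}
E.~Eriksen and T.~S. Gustavsen, \emph{Computing obstructions for
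existence of connections on modules}, J. Symbolic Comput. \textbf{42}
(2007), 313--323.

\bibitem{er-gu08}
E.~Eriksen and T.~S. Gustavsen, \emph{Connections on modules over
singularities of finite CM representation type}, J. Pure Appl. Algebra
\textbf{212} (2008), 1561--1574.

\bibitem{gu-il08}
T.~S. Gustavsen and R.~Ile, \emph{Reflexive modules on normal surface
singularities and representations of the local fundamental group}, J.
Pure Appl. Algebra \textbf{212} (2008), 851--862.

\bibitem{gu-il10}
T.~S. Gustavsen and R.~Ile, \emph{Representation theory for
log-canonical surface singularities}, Ann. Inst. Fourier \textbf{60}
(2010), 389--416.

\bibitem{ka88}
C.~Kahn, \emph{Reflexive Moduln auf einfach-elliptischen
Fl\"achensingularit\"aten}, Bonner Mathematische Schriften, vol.~188,
Universit\"at Bonn, 1988.

\bibitem{ku-wa88}
E.~Kunz and R.~Waldi, \emph{Regular differential forms}, Contemporary
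Mathematics, vol.~79, Amer. Math. Soc., 1988.

\bibitem{ma96}
A.~Martsinkovsky, \emph{A remarkable property of the (co)syzygy modules
of the residue field of a nonregular local ring}, J. Pure Appl. Algebra
\textbf{110} (1996), 9--13.

\bibitem{ne-ro23}
A.~N\'emethi and A.~Romano-Vel\'azquez, \emph{The classification of
reflexive modules of rank one over rational and minimally elliptic
singularities}, arXiv:2302.08768.

\end{thebibliography}

\end{document}
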